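\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{Hurwitz transitivity in general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the Hurwitz action of the braid group on factorizations of a Singer cycle in $\GL_n(\Fq)$ into reflections. Lewis, Reiner and Stanton conjectured that two such factorizations, of any length, lie in the same orbit whenever they have the same multiset of determinants. For each $n\geq 3$ the conjecture is proven for all but finitely many prime powers $q$, and for all lengths at once. It is shown to be false for $\GL_2(\F_4)$.

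The proof uses a congruence to find a braid acting with large order, a sum-product argument to increase that order, and Weil's bound to connect the resulting orbits.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ways of writing a Singer cycle as a product of reflections. Let $V=\Fq^n$. A \emph{reflection} is an element of $\GL(V)$ whose fixed space is a hyperplane, and a \emph{Singer cycle} is multiplication by a generator of $\F_{q^n}^\times$ under some identification $V\cong\F_{q^n}$. The braid group on $\ell$ strands acts on factorizations $c=t_1\cdots t_\ell$ by the \emph{Hurwitz operators}
\[
\sigma_i\colon(\ldots,t_i,t_{i+1},\ldots)\longmapsto(\ldots,t_{i+1},\,t_{i+1}^{-1}t_it_{i+1},\ldots).
\]

For a Coxeter element in a finite real reflection group, this action is transitive on shortest reflection factorizations, a basic fact behind the dual braid monoid of Bessis \cite{Bessis}. Lewis and Reiner \cite{LR} showed that in every length the orbits are determined by the conjugacy classes of the factors.

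In $\GL_n(\Fq)$ the Singer cycles take the place of Coxeter elements. Huang, Lewis and Reiner \cite{HLR} developed the absolute order on this group and counted chains below a Singer cycle. Lewis, Reiner and Stanton \cite{LRS} counted its reflection factorizations of every length. They conjectured \cite[Conj.~6.1]{LRS} that two of these lie in the same Hurwitz orbit whenever they have the same multiset of determinants. They proved this for $n=\ell=2$ and checked some small cases. The general theorem of Conway and Parker \cite[Appendix]{FV} applies only when each class is repeated many times compared with the size of the group.

Our main result, Theorem~\ref{main}, proves the conjecture for $n\geq3$ over all large fields: \emph{there is a number $q_0(n)$ such that, for all $q\geq q_0(n)$ and all $\ell$, the pure braid group acts transitively on the length $\ell$ reflection factorizations of a Singer cycle with any given sequence of determinants.} Some hypothesis on $(n,q)$ is needed, since Proposition~\ref{counterexample} disproves the conjecture for $\GL_2(\F_4)$. We do not settle the remaining cases, namely $n=2$ and $q<q_0(n)$.

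The conjecture is a form of strong approximation. Up to conjugation the factorizations are the $\Fq$-points of a character variety, which for $n=\ell=3$ is a cubic surface of Markoff type. For the Markoff surface itself, transitivity modulo all large primes is due to Bourgain, Gamburd and Sarnak \cite{BGS} together with Chen \cite{Chen}. Other such surfaces over prime fields are treated by Chen \cite{Chen2} and Kingsbury-Neuschotz \cite{KN}. Our first step adapts Chen's congruence, and our use of Weil's bound adapts the ``end game'' of \cite{BGS}. The steps in between are different, because the varieties here have unbounded dimension and $\Fq$ may have large subfields.

Section~\ref{sec:frames} translates factorizations into linear algebra. Section~\ref{sec:moving} shows how one braid of large order produces generic factorizations. Section~\ref{sec:main} proves Theorem~\ref{main}, and Section~\ref{sec:remarks} gives the counterexample and some questions. A character sum estimate is deferred to Appendix~\ref{app}.

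\section{Frames}\label{sec:frames}

In this section $G$ is an invertible operator on a space $W$ of dimension $k$ over a field $\F$.

\subsection{Atoms and Hurwitz moves}

The next definition extends the description of maximal chains in \cite[Prop.~5.2]{HLR}.

\begin{definition}
An \emph{atom} of $G$ is a pair $(\phi,v)$ in $W^*\times W$ with $\phi(v)=1$ and $\phi(Gv)\neq0$, up to the rescaling $(a\phi,a^{-1}v)$. Its \emph{determinant} is $\phi(Gv)$. It \emph{precedes} the atom $(\phi',v')$ if $\phi'(v)=0=\phi(Gv')$. A \emph{frame} of $G$ is a sequence of $k$ atoms $(\phi_i,v_i)$, each preceding all later ones.
\end{definition}

For a frame, $M_0:=(\phi_i(v_j))$ is upper unitriangular and $M_1:=(\phi_i(Gv_j))$ is lower triangular, with the determinants $\alpha_i$ on its diagonal. The \emph{Cartan matrix} $(a_{ij}):=M_1-M_0$ is always considered up to diagonal conjugation.

Consecutive atoms span subspaces $U\subseteq W$ and $\Phi\subseteq W^*$ dual to each other. They form a frame of the operator $g$ on $U$ defined by $\phi(gv)=\phi(Gv)$ for $\phi$ in $\Phi$. We call $g$ a \emph{block}; blocks of sizes two and three are \emph{pairs} and \emph{triples}. Substituting another frame of $g$ gives another frame of $G$. The atoms preceding $(\phi,v)$ are those of a block on $(Gv)^\perp\times\ker\phi$, and the atoms following it are those of a block on $v^\perp\times\ker(\phi G)$. We call these two blocks its \emph{complements}.

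In particular, a frame of size two is determined by either of its atoms. A \emph{move} lets atom $i$ pass unchanged over an adjacent atom $j$, which becomes
\begin{equation}\label{move}
(\phi_j+e'a_{ji}\phi_i,\ v_j+e\,a_{ij}v_i),\qquad \{e,e'\}=\{1,-\alpha_i^{-1}\},
\end{equation}
the choice depending on the direction. Atoms carry distinct labels, which travel with them. Frames related by moves are \emph{equivalent}. Any set of atoms can be moved to the front unchanged, and so may be regarded as a block. Transposing $G$ reverses frames, so every statement has a mirror image.

To \emph{twist} a pair $g$ is to replace its atoms $(\phi,v)$ by $(\phi y^{-1},yv)$, where $y$ is an invertible polynomial in $g$. The twist by $g$ is a product of two moves. Other twists need not come from moves.

For $\kappa\neq0$, the matrices $(M_0,\kappa M_1)$ and, after rescaling rows, $(M_1^\top,\kappa M_0^\top)$ again come from frames. Call these the \emph{transforms} by $\tau(\lambda)=\kappa\lambda$ and by $\tau(\lambda)=\kappa\lambda^{-1}$. (The first is Katz's middle convolution; see \cite{Boalch}.) They apply $\tau$ to the eigenvalues of every block. They preserve precedence, and so commute with moves.

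\begin{definition}
Let $\theta$ be an automorphism of $\F$ and $\epsilon=\pm1$. A frame is \emph{$(\theta,\epsilon)$-invariant} if $\theta$ carries its Cartan matrix to that of its transform by $\kappa\lambda^\epsilon$, for some $\kappa$.
\end{definition}

This property is preserved by moves, and $\kappa$ is determined by any one $\alpha_i$.

\subsection{Frames from factorizations}

Let $w=t_1\cdots t_k$ in $\GL(V)$, where $t_i=1+x_i\otimes\xi_i$ is a reflection with \emph{root} $x_i$ and \emph{coroot} $\xi_i$. There is a frame with Cartan matrix $a_{ij}=\xi_i(x_j)$ of an operator $G$ on $W=\F^k$, and it has $\alpha_i=\det t_i$. Define $\pi\colon W\to V$ and $\iota\colon V\to W$ by $\pi v_j=x_j$ and $\phi_i\iota=\xi_i$. Expanding the product, as in the classical identity of Killing and Coxeter, gives
\[
G=1+\iota\pi,\qquad w=1+\pi\iota.
\]
By the same computation every frame of $G$ gives a factorization of $w$, with factors $1+\pi v_i\otimes\phi_i\iota$. Moves correspond to Hurwitz operators.

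Call the factorization \emph{spanning} if its roots span $V$ and its coroots span $V^*$, that is, if $\pi$ is onto and $\iota$ is injective. Then $(W,\pi,\iota)$ is determined up to isomorphism by $w$ and $k$. Indeed, $\iota V$ has a complement which $\pi$ maps onto any prescribed complement of $(w-1)V$. Thus all spanning factorizations of $w$ of length $k$ come from frames of a single operator $G(w,k)$. This operator exists for every $w$ when $k\geq2n$. A spanning factorization is determined up to conjugacy by its Cartan matrix.

Draw an edge $j\to i$ when $a_{ij}\neq0$, and call a frame \emph{connected} if this digraph is strongly connected.

\begin{proposition}\label{singer}
For $n\geq3$, every reflection factorization of a Singer cycle $c$ in $\GL_n(\Fq)$ is spanning and connected. It is $(\theta,\epsilon)$-invariant only if $\theta$ is trivial and $\epsilon=1$.
\end{proposition}

\begin{proof}
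It is spanning because $c-1$ is invertible. The roots in a nonempty set of vertices with no outgoing edges span a $c$-stable subspace, hence span $V$. So no coroot lies outside the set.

Let $q=p^e$, let $\theta$ be the $p^a$th power map, and let $\lambda$ be an eigenvalue of $c$. The eigenvalues of $G$ are the $\lambda^{q^j}$ and possibly $1$. Invariance therefore gives $\lambda^{p^a}=\kappa\lambda^{\epsilon q^j}$ for some $j$, with $\kappa$ in $\Fq$. So $p^b\equiv\epsilon$ modulo $[n]_q:=(q^n-1)/(q-1)$, for some $b\equiv a\pmod e$. We may take $|b|\leq ne/2$. Since $q^{n/2}+1<[n]_q$, this forces $b=0$ and $\epsilon=1$.
\end{proof}

\subsection{Links and cycles}

An atom is \emph{linked} to a block if it has edges both to and from it. For subspaces $U_0\subseteq U$ and $\Phi_0\subseteq\Phi$ of a block, possibly over an extension field, draw $U_0\to j$ if $\phi_j(G-1)U_0\neq0$, and $j\to\Phi_0$ if $\Phi_0(G-1)v_j\neq0$.

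\begin{lemma}\label{link}
Suppose the block is initial and there is a path from $U_0$ to $\Phi_0$ through later atoms. After moves among the later atoms, the atom $j$ next to the block has $U_0\to j\to\Phi_0$. In particular, in a connected frame one can arrange that each later atom is linked to the block of all atoms before it.
\end{lemma}

\begin{proof}
Take a shortest path $U_0\to j_1\to\cdots\to j_r\to\Phi_0$ with $r\geq2$, and move $j_1$ past $j_2$. By \eqref{move} this creates an edge $U_0\to j_2$. By minimality $j_1$ has no edge to $j_3,\ldots,j_r$ or $\Phi_0$, so the later edges of the path survive. Repeat until $r=1$, and move that atom next to the block.
\end{proof}

\begin{lemma}\label{cycles}
Let $E$ be the field generated by the $\alpha_i$ and by the products $a_{ij}a_{ji}$ of all frames obtained from a given one by finitely many moves. Then every cyclic product $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ri_1}$ is algebraic over $E$.
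\end{lemma}

\begin{proof}
Otherwise some valuation trivial on $E$ is negative on a cyclic product. Take a shortest such cycle among all these frames; its length is $r\geq3$. Move one of its vertices $i$ until it has passed exactly one of its two neighbors in the cycle. By \eqref{move}, each $a_{jm}$ with $j,m\neq i$ becomes $a_{jm}+e_{jm}a_{ji}a_{im}$, where $e_{jm}\in E$ is nonzero exactly when one of $j,m$ has been passed and the other has not.

Let $Z$ be the cycle with $i$ omitted, and expand its new value according to the edges at which $i$ is inserted. A term with no insertion, or with at least two, is a product of cycles shorter than $r$, up to a factor in $E$. So is the product of any two different terms with one insertion. Hence the original cycle gives the only term of negative valuation. The new value of $Z$ thus has negative valuation, a contradiction.
\end{proof}

\subsection{Characteristic polynomials}

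Let $F=\det(xM_0-M_1)$ be the characteristic polynomial of $G$. Let $f$, $f'$ and $h$ be those of the blocks obtained by deleting the last atom, the first atom, and both. Write $g$ for the first of these blocks, and define $l$ in $U^*$ and $b$ in $U$ by $l(v)=\phi_k(Gv)$ and $\phi(b)=\phi(v_k)$. The last atom is linked to $g$ exactly when $l$ and $b$ are nonzero. Cramer's rule and the Desnanot--Jacobi identity give
\begin{gather}
\alpha_kf=\phi_k(G\adj(x-G)v_k),\qquad \alpha_1f'=\phi_1(G\adj(x-G)v_1),\label{complement}\\
F=(x-\alpha_k)f+x\cdot l(\adj(x-g)b),\label{border}\\
ff'-Fh=xAB,\label{jacobi}
\end{gather}
where
\[
A=\phi_k(\adj(x-G)v_1)=l(\adj(x-g)v_1),\qquad B=-\alpha_1^{-1}\phi_1(g\adj(x-g)b).
\]

If $f$ is coprime to $F$, these formulas show that $G$ and $g$ are cyclic, and that $v_k,\phi_k$ and $b,l$ are cyclic vectors for them. By \eqref{border}, coprimality holds whenever $f$ is irreducible and the last atom is linked.

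Suppose $G$ is cyclic. Identify $W$ and $W^*$ with $R=\F[x]/(F)$ so that $\phi(\adj(x-G)v)$ represents the product $\phi v$. Let $f$ be monic of degree $k-1$ with $f(0)=-F(0)/\alpha$. The atoms of determinant $\alpha$ whose complements have polynomial $f$ are then the solutions of
\begin{equation}\label{levelt}
x\phi v=\alpha f\quad\text{in }R.
\end{equation}
If $f$ is coprime to $F$, they form one free orbit of $T:=R^\times/\F^\times$, with coordinate $\phi$. This is a form of Levelt's theorem \cite[Thm.~3.5]{BH}. Note also that $A=\phi_kv_1$ in $R$.

\subsection{Frames of size three}\label{sec:three}

Let $k=3$ and write
\[
f=x^2-ux+D,\qquad f'=x^2-u'x+D',\qquad P=Fh=F\cdot(x-\alpha_2),
\]
so that $D=\alpha_1\alpha_2$ and $u=\alpha_1+\alpha_2+a_{12}a_{21}$. Suppose $f$ has distinct roots $\mu,\bar\mu$, and $a_{12}a_{21}\neq0$. Twisting the first pair by an element whose eigenvalues have ratio $z$ changes $u'$ to
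\begin{equation}\label{conic}
u'(z)=\alpha_2+\alpha_3+(l_+z+l_-)(b_+z^{-1}+b_-)=:u_0+u_1z+u_{-1}z^{-1},
\end{equation}
where $l_\pm$ and $b_\pm$ are the coordinates of $l$ and $b$ in suitably scaled eigenbases. The \emph{order} of the pair, or of $f$, is the multiplicative order of $\mu/\bar\mu$.

Call $f$ \emph{admissible} if it has distinct roots and is coprime to $P$. Then $v_1\mapsto A$ is a module isomorphism from $U$ to $\F[x]/(f)$. So the frames with a given last atom correspond to the classes $A$ in $T_f:=(\F[x]/(f))^\times/\F^\times$. Twists of the first pair act on $T_f$ by multiplication, and the twist by $g$ multiplies by $x$. Taking $A=x-a$ in \eqref{jacobi} gives
\begin{equation}\label{uprime}
u'=u'_f(a):=a+\frac{D'}a-\frac{P(a)}{af(a)}.
\end{equation}
This function has degree two, with simple poles at $\mu$ and $\bar\mu$. Its residues give
\begin{equation}\label{residues}
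u_1u_{-1}=\frac{P(\mu)P(\bar\mu)}{D(u^2-4D)^2}=\frac{\prod_{P(\xi)=0}(\xi^2-u\xi+D)}{D(u^2-4D)^2}.
\end{equation}
If $f'$ is admissible too, a twist of the second pair multiplies $A$ in $T_{f'}$ and fixes $v_1$. If it changes $A_1$ to $A_2$, it therefore multiplies $\phi_3$ by $A_2/A_1$ in $T$.

Put $\upsilon(y):=y+D'/y$. The following is proven in Appendix~\ref{app}.

\begin{proposition}\label{weil}
Let $q$ be sufficiently large. Fix $G$ in $\GL_3(\Fq)$ and determinants $\alpha_1,\alpha_2,\alpha_3$. Let $f_1,f_2$ be admissible, with constant term $D$ and order at least $q^{0.9}$. Assume that
\begin{itemize}
\item $P$ has distinct roots, and $\lambda\xi\neq D'$ whenever $F(\lambda)=P(\xi)=0$;
\item $u'_{f_1}$, $u'_{f_2}$ and $\upsilon$ have pairwise disjoint sets of branch values;
\item $\upsilon(\lambda)$ is not a branch value of $u'_{f_2}$ when $F(\lambda)=0$.
\end{itemize}
Then all frames of $G$ with these determinants and with $f\in\{f_1,f_2\}$ are equivalent.
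\end{proposition}

These three conditions hold generically. By \eqref{jacobi}, the branch values of $u'_f$ are the $u'$ for which the quadratic $(ff'-P)/x$ has discriminant zero. In this discriminant $u^2$ has coefficient $u'^2-4D'$, and the square of the linear coefficient of $F$ has coefficient $1$. So the conditions hold when the two middle coefficients of $F$ and the traces of $f_1,f_2$ are algebraically independent over the field generated by the $\alpha_i$.

\subsection{Generic frames}

Let $\rho(G)$ be the least rank of $G-a$, for $a$ in $\overline\F$. Suppose $\rho(G)\geq2$, or that $k=2$ and $\alpha$ is not an eigenvalue. The atoms of determinant $\alpha$ then form an open subset of the irreducible hypersurface $\phi((G-\alpha)v)=0$ in $\PP^{k-1}\times\PP^{k-1}$. This is a rational variety of dimension $2k-3$, dominating both factors.

\begin{definition}
Fix a field of definition for $G$ and the $\alpha_i$. A frame is \emph{generic} over it if its last atom is generic, and the other atoms form a generic frame of the complement over the enlarged field.
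\end{definition}

Part (i) below shows that this makes sense. A characteristic polynomial is called generic if it is generic among monic polynomials with the same constant term.

\begin{proposition}\label{generic}
Let $\rho(G)\geq2$.
\begin{enumerate}
\item[(i)] If $\phi$ and $v$ are each generic, the complements of $(\phi,v)$ have $\rho\geq\min(\rho(G),k-2)$. If $G$ is cyclic, those of a generic atom have generic characteristic polynomial.
\item[(ii)] The definition agrees with its mirror image, and moves preserve genericity. Every pair in a generic frame has transcendental trace. If $\rho(G)\geq3$, every block of size four is cyclic and every triple has generic characteristic polynomial.
\item[(iii)] Let $k\geq4$. Let $t$ be an atom, $s$ a generic atom preceding $t$, and $t'$ a generic atom following $s$. Assume the complements of $t$ and $s$ have $\rho\geq2$. Then $t'$ is generic over $t$. Moreover, over $t$ and $t'$, the atom $s$ is a generic point of a component of a bilinear hypersurface in $\PP^{k-3}\times\PP^{k-3}$.
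\end{enumerate}
\end{proposition}

\begin{proof}
(i) Passing to a complement restricts the form $G-a$ to a hyperplane on each side, which lowers its rank by at most two. If $a$ is an eigenvalue, neither hyperplane contains the corresponding kernel, so the rank is unchanged. The second claim follows from \eqref{levelt}.

(ii) The two end atoms $s,t$ of a generic frame have transcendence degree $(2k-3)+(2k-5)$. The atoms following $s$ form an irreducible variety of dimension $2k-5$, by (i) if $k\geq4$ and by \eqref{uprime} if $k=3$. So $s$ is generic, and $t$ is generic among the atoms following it. By induction the definition is symmetric. Each move fixes the first or the last atom, so induction also shows that moves preserve genericity. The remaining claims follow from (i).

(iii) Write $t'=(\phi',v')$. Each of $\phi'$ and $v'$ is generic over $t$. Let $g$ be the complement before $t$ and $\alpha$ the determinant of $s$. The form $g-\alpha$ has rank at least two, also after restriction to the generic hyperplane $\ker\phi'$. So it stays nonzero after the further restriction to $(Gv')^\perp$. Its zero set contains $s$ and has dimension $2k-7$. Hence $t'$ has transcendence degree at least $2(2k-5)-(2k-7)=2k-3$ over $t$, and equality holds throughout.
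\end{proof}

\section{Moving frames over large finite fields}\label{sec:moving}

\subsection{Coarse dimension}

Let $K$ be a nonprincipal ultraproduct of fields $\Fq$ with $q\to\infty$. Frames in this section are defined over $K$ and have standard finite size. Two are \emph{equivalent} if their components are equivalent for almost all $q$, so the number of moves may be unbounded.

For an internal set $X$, let $\delta(X)$ be the limit of $\log_q|X|$. A \emph{base} $C$ is a countable set of parameters, which may include internal sets. For a tuple $a$, let $\delta(a/C)$ be the infimum of $\delta(X)$ over the $C$-definable sets containing $a$. We use the following facts, valid after the usual enlargement of the language; see Hrushovski \cite{Hrushovski} and Bays--Breuillard \cite[\S2]{BB}.
\begin{itemize}
\item $\delta(a,b/C)=\delta(a/C)+\delta(b/Ca)$.
\item A nonempty $C$-definable set $X$ contains an $a$ with $\delta(a/C)=\delta(X)$.
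\item If $a$ is algebraic over $C$, then $\delta(a/C)=0$.
\end{itemize}
Here ``algebraic'' and ``generic'' refer to the field generated by the field elements of $C$. Every new choice below is made over a base containing all earlier data.

Fix $0<\gamma\leq1$.

\begin{definition}
A pair is \emph{active} if $a_{12}a_{21}\neq0$ and its order is at least $q^{\gamma-o(1)}$. A tuple is \emph{broad} over $C$ if it is algebraic over $C$ and field elements $z_1,\ldots,z_m$ with $\delta(z_i/Cz_1\cdots z_{i-1})\geq\gamma$.
\end{definition}

\begin{lemma}\label{broad}
A broad tuple $a$ has $\delta(a/C)\geq\gamma\cdot\trdeg(a/C)$. A pair whose trace is broad and transcendental is active.
\end{lemma}

\begin{proof}
Adjoin the $z_i$ one at a time. When the transcendence degree of $a$ drops, $z_i$ is algebraic over $a$ and the earlier data, so $\delta(a/\cdot)$ drops by at least $\gamma$. For the second claim, $q^2-1$ has $q^{o(1)}$ divisors. Hence, for a fixed determinant, at most $Mq^{o(1)}$ traces give order at most $M$.
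\end{proof}

An active pair $g$ can be twisted by a power of $g$ whose parameter $z$ has $\delta(z/C)\geq\gamma$. Call this a \emph{free twist}. It preserves both equivalence and broadness.

\subsection{Reaching generic frames}

\begin{definition}
A triple is \emph{lively} if one of its two pairs is active, and twisting that pair changes the trace of the other. It is \emph{symmetric} if its determinants all equal some $\alpha$ and $F(\alpha)=0$, and \emph{asymmetric} otherwise.
\end{definition}

By \eqref{uprime}, a triple with an active, admissible pair is lively.

\begin{lemma}\label{triple}
A lively triple is cyclic, and free twists make $u$ and $u'$ algebraically independent. If it is asymmetric, it is equivalent to a broad generic frame.
\end{lemma}

\begin{proof}
Say the first pair is active. A free twist makes $u'$ transcendental. Then $f'$ is admissible, $G$ is cyclic, and the second pair is active. A free twist of that pair makes $u,u'$ independent. A move now preserves $f$ or $f'$, and so preserves liveliness. Thus we may assume $\alpha_1\neq\alpha_3$ unless all three determinants agree.

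Continue to apply free twists to the two pairs alternately. The loci of the resulting frames over $\overline C$ form an increasing chain of irreducible varieties. It stabilizes at a variety $Y$ which is stable under all twists. Over a large algebraically closed field, the set $\mathcal K$ of frames reachable from ours by twists contains a dense open subset of $Y$.

Take a general point of $\mathcal K$. Twisting the first pair exchanges $A$ and $B$, and twisting the second then exchanges them back. The result is the original frame multiplied by $A/B\in T$. So $A/B$ stabilizes $\mathcal K$. If the map $(u,u')\mapsto AB\in\PP^2$ is dominant, these elements $A/B$ fill a dense open subset of $T$. Then $Y$ is $T$-stable, and its generic point is a generic frame.

Suppose the map is not dominant. For fixed $u$, the quadratic $AB=(ff'-P)/x$ traces a line through $f$, and similarly for fixed $u'$. So the image lies in one line, containing every $f$ and every $f'$. Hence $D=D'$, that is, $\alpha_1=\alpha_3$, and all three determinants equal some $\alpha$. Also $AB$ lies in the span of $x$ and $x^2+\alpha^2$. It follows that $\lambda\mapsto\alpha^2/\lambda$ permutes the roots of $P$, hence those of $F$. These three roots have product $\alpha^3$, so one of them is $\alpha$, and the triple is symmetric.
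\end{proof}

Call a frame \emph{fertile} if it is built from a lively asymmetric triple by repeatedly adding a linked atom at either end. A fertile frame has $\rho\geq2$, since it contains a cyclic triple.

\begin{proposition}\label{fertile}
A fertile frame is equivalent to a broad generic frame containing an asymmetric triple, with its labels in any prescribed order.
\end{proposition}

\begin{proof}
By Proposition~\ref{generic}(ii) we may reorder the labels of a broad generic frame at will. All its triples are lively, and all its $a_{ij}$ with $i\neq j$ are nonzero. We use induction on $k$, starting from Lemma~\ref{triple}. Say the last atom $t$ was added, and make the frame of the preceding block $g$ broad and generic.

We claim that its labels can be ordered so that deleting the first atom $s=(\phi,v)$ leaves a fertile frame. As $s$ is generic, $t$ remains linked to the middle block. For $k\geq5$ it suffices to put an asymmetric triple in positions $2,3,4$.

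Let $k=4$. By \eqref{levelt} the trace of the middle pair has irreducible generic fiber, so $h$ is irreducible over $\overline C(s)$. Hence $h$ is coprime to $f'$, and the last triple is lively. If the four determinants are not all equal, we can keep two different ones in that triple. If all equal $\alpha$, then $f(\alpha)\neq0$, and we must show $f'(\alpha)\neq0$. By \eqref{complement} and \eqref{jacobi},
\[
\alpha f'(\alpha)=\phi\big((F(\alpha)\,g(\alpha-g)^{-1}+E)v\big)
\]
for an operator $E$ of rank one. If this vanishes for generic $s$, the operator here is a multiple $\kappa(\alpha-g)$. Then $F(\alpha)g-\kappa(\alpha-g)^2$ has rank one. As $g$ is cyclic, $F(\alpha)x-\kappa(\alpha-x)^2$ must be a quadratic factor of $f$. Its roots have product $\alpha^2$, so the third root of $f$ is $\alpha$, a contradiction. This proves the claim.

Now make the frame after $s$ broad and generic. By the mirror image of the claim, we can order its labels so that deleting the last atom $t'$ leaves a fertile frame. By Proposition~\ref{generic}(iii), $t'$ is generic. Make the frame before $t'$ broad and generic.
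\end{proof}

\subsection{Comparing generic frames}

\begin{proposition}\label{unique}
Let $\gamma=1$. Suppose $\rho(G)\geq3$, or that $k=3$ and $F$ is generic over the field generated by the $\alpha_i$. Then any two generic frames of $G$ with the same sequence of labels, and with all pairs active, are equivalent.
\end{proposition}

\begin{proof}
Broad generic frames exist over any base, because the varieties of atoms are rational. Comparing both frames with such a third one, we may assume that the second is broad and generic over the first. For $k=3$, apply Proposition~\ref{weil}.

For $k\geq4$, let $t,t'$ be the two last atoms. The components of a bilinear hypersurface are rational over its field of definition. So there is a broad atom $s$, defined over $K$, with $(t,s,t')$ as in Proposition~\ref{generic}(iii). Choose broad generic middles $y,y'$ to form frames $(s,y,t)$ and $(s,y',t')$. These are generic, and their pairs are active by Lemma~\ref{broad}. By induction, applied to the complements of $t$, $s$ and $t'$ in turn, the first frame is equivalent to $(s,y,t)$, then to $(s,y',t')$, then to the second frame.
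\end{proof}

\subsection{A sum-product lemma}

Let $K_2$ be the quadratic extension of $K$. An internal subfield of $K_2$ with $\delta=\gamma$ is unique if it exists. In that case let $\theta$ be the corresponding Frobenius map, extended to $\overline K$. The next proof follows the sum-product arguments of Bourgain--Katz--Tao \cite{BKT} and Bourgain \cite{Bourgain}.

\begin{lemma}\label{sumproduct}
Let $S\subseteq K_2$ be internal with $\delta(S)\leq\gamma$, and let $H\leq K_2^\times$ be an internal subgroup with $\delta(H)=\gamma$. Suppose the set of functions $w(z)=u_0+u_1z+u_{-1}z^{-1}$ with $w(H)\subseteq S$ has $\delta\geq3\gamma$. Then $K_2$ has an internal subfield with $\delta=\gamma$. Moreover, for some $\epsilon=\pm1$, the subgroup $\{z\in H:\theta z=z^\epsilon\}$ has $\delta=\gamma$.
\end{lemma}

\begin{proof}
Choose distinct $z_1,z_2,z_3$ in $H$, and keep only those $w$ taking the most common value at $z_3$. The pairs $(w(z_1),w(z_2))$ form a subset of $S^2$ with $\delta=2\gamma$. By Lagrange interpolation, $a+\xi b$ takes at most $|S|$ values on this subset for every $\xi$ in $\Xi:=m(H\setminus\{z_1,z_2,z_3\})$, where $m$ is a M\"obius map.

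Write $X\sim Y$ if $\delta(X)=\delta(Y)=\delta(X+Y)=\gamma$. By the Pl\"unnecke--Ruzsa inequalities \cite{TV}, this relation is transitive, ignores signs, and satisfies $X\sim Y+Z$ whenever $X\sim Y$ and $X\sim Z$. The Balog--Szemer\'edi--Gowers theorem \cite{TV} gives subsets $X_\xi,Y_\xi$ of $S$ with $X_\xi\sim\xi Y_\xi$. By Cauchy--Schwarz there are $\xi_0$ and $\Xi'\subseteq\Xi$, with $\delta(\Xi')=\gamma$, such that $X_\xi\cap X_{\xi_0}$ and $Y_\xi\cap Y_{\xi_0}$ have $\delta=\gamma$ for all $\xi$ in $\Xi'$. Then $Y:=Y_{\xi_0}$ has $\xi Y\sim\xi_0Y$ for these $\xi$. So the field
\[
K_0:=\{\xi\in K_2:\xi Y\sim Y\}\cup\{0\}
\]
contains $Z:=\Xi'/\xi_0$.

Every internal $X\subseteq K_0$ has $\delta(X)\leq\gamma$. Indeed, $y_1+\xi y_2=y_3+\xi y_4$ has at most $|X||Y|^2+|Y|^4$ solutions with $\xi\in X$ and $y_i\in Y$, while each $\xi$ contributes at least $q^{3\gamma-o(1)}$. If some $\xi$ in $K_0$ lay outside $(Z-Z)/(Z-Z)$, then $Z+\xi Z$ would have $\delta=2\gamma$. So $K_0=(Z-Z)/(Z-Z)$ is internal, with $\delta=\gamma$.

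Since $\theta$ fixes $Z$, it agrees with a M\"obius map $m'$ on some $H'\subseteq H$ with $\delta(H')=\gamma$. For at least $|H'|/2$ elements $a$ of $H$, there are three values of $z$ with $z$ and $az$ in $H'$. For these $a$ one has $m'(az)=\theta(a)m'(z)$ identically. So $m'(z)$ is a multiple of $z^{\epsilon}$ with $\epsilon=\pm1$, and $\theta a=a^\epsilon$.
\end{proof}

\section{Hurwitz orbits for a Singer cycle}\label{sec:main}

\begin{theorem}\label{main}
For each $n\geq3$ there is a number $q_0(n)$ with the following property. Let $q\geq q_0(n)$, let $c$ be a Singer cycle in $\GL_n(\Fq)$, and let $\ell$ be arbitrary. Then any two reflection factorizations
\[
c=t_1\cdots t_\ell=t_1'\cdots t_\ell'
\]
with $\det t_i=\det t_i'$ for all $i$ lie in the same orbit of the pure braid group. In particular, the Hurwitz orbits are determined by the multiset of determinants.
\end{theorem}

Suppose this fails for a fixed $n$ and a sequence $q\to\infty$, and pass to an ultraproduct $K$. The length $\ell$ may be nonstandard. Give the $i$th factor the label $i$, and let $\OO$ be an equivalence class of labeled factorizations. We must show that there is only one such class.

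Let $M$ be the largest order of a pair with $a_{12}a_{21}\neq0$ and $f(1)\neq0$ in a member of $\OO$, taking $M=1$ if there is none. \emph{Let $\gamma$ be the limit of $\log_qM$.} For any two labels, the set $S$ of traces of pairs in $\OO$ with those labels has $\delta(S)\leq\gamma$, by the count in Lemma~\ref{broad}.

A \emph{window} is a standard finite set of factors in a member of $\OO$ which is spanning and connected, and which either has size at least $2n$ or consists of all factors. Any standard finite set of factors lies in a window. This is because $2n$ factors suffice to span, and a shortest path has at most $n$ edges, since the Cartan matrix has rank $n$. Adding factors to a window gives a window. For $\ell\geq4$ every window has $\rho\geq3$: the rank of $G-1$ is $n$, and $G-a$ is invertible on $\ker\pi$ for $a\neq1$, while the eigenvalues of $c$ are simple.

The proof has four steps.

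\subsection*{Step 1} A congruence shows that $\gamma>0$, and this yields a lively triple.

\subsection*{Step 2} Since $c$ has no symmetry, some lively triple is asymmetric. So the windows containing it can be made generic.

\subsection*{Step 3} If $\gamma<1$, the sum-product lemma makes these windows invariant under a Frobenius map. This is impossible, so $\gamma=1$.

\subsection*{Step 4} Proposition~\ref{unique} then applies to a window, which is slid along the factorization.

\medskip

One degenerate situation arises twice. It is handled by a device from the Conway--Parker theorem \cite[Appendix]{FV}.

\begin{lemma}\label{free}
Suppose a member of $\OO$ has adjacent factors $s,s^{-1}$. Then $\gamma=1$, and some member has a lively triple whose trace is transcendental over its determinants.
\end{lemma}

\begin{proof}
Hurwitz moves conjugate $(s,s^{-1})$ by any element of the group $\Gamma$ generated by the other factors, leaving those factors alone. This group contains $c$. By Kantor's theorem \cite{Kantor}, it has $\GL_{n/d}(\F_{q^d})$ as a normal subgroup for some $d$. For $d>1$ and $n\geq3$ the normalizer of that subgroup contains no reflections. So $\Gamma=\GL_n(\Fq)$, and $s$ may be any reflection with its determinant.

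The other factors are spanning, so two of them have independent roots and independent coroots. Take $s$ generic, with parameters of dimension $\delta=1$. In the triple formed by $s$ and these two factors, $a_{12},a_{21},a_{13},a_{31}$ are algebraically independent. So the first pair has order $q^{1-o(1)}$. Its polynomial is irreducible over the field they generate over $\overline C$, hence admissible. The trace of the triple is transcendental.
\end{proof}

\subsection{Step 1: a congruence}

Merge all but the last two factors, so that $c=gst$. Let $\Omega$ be the orbit of $(g,s,t)$ under the pure braid group on three strands. The group $T=\langle c\rangle/\Fq^\times$ has order $[n]_q$ and acts on $\Omega$ by conjugation, a generator acting as the full twist. The action is free, since an element of $\langle c\rangle$ commuting with a reflection has a rational eigenvector and so is scalar. Put $m=|\Omega/T|$. The next lemma is a genus zero analogue of Chen's congruence \cite{Chen}.

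\begin{lemma}\label{congruence}
Either some member of $\OO$ has adjacent factors $s,s^{-1}$, or $[n]_q$ divides $m(q+1)$. In the second case $m\geq q$, and if $n$ is odd then $[n]_q$ divides $m$.
\end{lemma}

\begin{proof}
Choose representatives $\omega_1,\ldots,\omega_m$ for $\Omega/T$. If a pure braid sends each $\omega_i$ to $z_i\omega_{j(i)}$, assign to it $\prod_iz_i$. This is a homomorphism to $T$, sending the full twist to $c^{\pm m}$.

The full twist is a product of three conjugates $\beta$ of $\sigma_1^2$. Each cycle of $\beta$ on $\Omega/T$ contributes an element $z$ satisfying $\beta^j\omega=z\omega$ for some $j$ and $\omega$. As $\sigma_1^2$ fixes the last entry, $z$ commutes with the last entry of some triple in the braid orbit. If that entry is a reflection, then $z=1$. Otherwise $z$ commutes with the product $y$ of the two reflections. Unless $y=1$, it then preserves the image of $y-1$, of dimension one or two. So $z$ lies in $(\F_{q^2}\cap\F_{q^n})^\times/\Fq^\times$. Hence so does $c^m$.
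\end{proof}

If $\ell=3$, then $n=3$ and the lemma gives $|\Omega|\geq[3]_q^2$. This is the number of all factorizations with the given determinants \cite[Thm.~1.3]{LRS}, so the theorem holds. From now on $\ell\geq4$.

\begin{proposition}\label{step1}
One has $\gamma>0$, and some member of $\OO$ contains a lively triple.
\end{proposition}

\begin{proof}
By Lemmas~\ref{free} and \ref{congruence} we may assume $m\geq q$. If $\ell$ is standard, let $J$ consist of all factors. Otherwise place a window among the factors of $g$, and let $J$ consist of it together with $s$ and $t$. Braids on $(g,s,t)$ conjugate the factors of $g$ simultaneously, and only scalars centralize a window. So in both cases the Cartan matrix of $J$ determines $(g,s,t)$ up to conjugacy, and it takes at least $q$ values. A connected Cartan matrix is determined by its cyclic products. If $\gamma=0$, these would have $\delta=0$ by Lemma~\ref{cycles}. Hence $\gamma>0$.

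Move a pair of order $M$ to the front. Its eigenvalues differ from $1$. Let $e_\pm$ and $e_\pm^*$ be the corresponding eigenvectors and dual covectors in $V\otimes\F_{q^2}$ and its dual. Suppose there is no path from $e_+$ to $e_-^*$ through later atoms. Then $e_+$ and the roots reachable from it span a $c$-stable subspace killed by $e_-^*$. Being proper, this subspace contains no nonzero rational vector. So $e_+$ is an eigenvector of $c$ with eigenvalue in $\F_{q^2}$, which is impossible for $n\geq3$. By Lemma~\ref{link} we can therefore make $l_+b_-\neq0$ in \eqref{conic}, and the first triple is lively.
\end{proof}

\subsection{Step 2: escaping from symmetry}

\begin{lemma}\label{witness}
Let $\theta$ be an internal power of the Frobenius map, and assume $\theta|_K\neq1$ or $\epsilon=-1$. Then every window lies in a window that is not $(\theta,\epsilon)$-invariant.
\end{lemma}

\begin{proof}
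Suppose the window stays invariant after adding any two factors. The constant $\kappa$ is determined by the window. By connectedness, the diagonal matrix realizing the invariance is unique once normalized at one vertex of the window. So these diagonal matrices agree, and the whole factorization is invariant. This contradicts Proposition~\ref{singer}.
\end{proof}

Call a frame \emph{self-dual} if all its determinants equal some $\alpha$ and, after rescaling over $\overline K$, it has $M_1=\alpha M_0^\top$. It is then $(1,-1)$-invariant. Identify $\phi_i$ with $v_i$, and put $Q(v)=M_0(v,v)$. Moves preserve this identification and the quadratic form $Q$. A symmetric triple with $a_{12}a_{21}a_{23}a_{32}\neq0$ is self-dual: after scaling so that $a_{21}=-\alpha a_{12}$ and $a_{32}=-\alpha a_{23}$, one finds $F(\alpha)=-\alpha^2a_{12}a_{23}(a_{31}+\alpha a_{13})$.

\begin{proposition}\label{step2}
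Some member of $\OO$ contains a lively asymmetric triple.
\end{proposition}

\begin{proof}
Suppose every lively triple is symmetric, and hence self-dual by Lemma~\ref{triple}. Consider one, on the space $U$, followed by a linked atom $t=(\phi_t,v_t)$. Regard $b$ and $l$ as nonzero linear forms on $U$. By free twists we can make the last two of its vectors span a generic plane $\Pi\subset U$, with the last vector $v$ generic in $\Pi$. Now $a_{34}a_{43}=-b(v)l(v)/Q(v)$. So if $Q$ is not proportional to $bl$, the new triple on $\Pi+\langle v_t\rangle$ is lively, hence self-dual. This means that $t$ has determinant $\alpha$ and that $b,l$ are proportional on $\Pi$, hence on $U$. So the block of size four is self-dual.

Suppose the form $Q_4$ of this larger block is irreducible. Then so is the form of the new triple. Indeed, $Q_4$ defines a smooth quadric or a cone over a smooth conic, and $Q_4(v_t)\neq0$, so a generic plane section through $v_t$ is smooth.

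\smallskip
\emph{Some lively triple has irreducible $Q$.} Take one for which $Q$ is reducible, and move it to the front. As it contains an active pair, $Q$ is a product of two independent linear forms. Let $r$ be their common zero. It is an eigenvector of the triple with eigenvalue $-\alpha$, so $F=(x-\alpha)(x+\alpha)^2$.

If some later atom has $l(r)\neq0$ or $b(r)\neq0$, then by connectedness and Lemma~\ref{link} we can take it to be linked and next to the triple. Then $Q$ is not proportional to $bl$. The form $Q_4$ is $Q+x_tl+x_t^2$ after rescaling $l$, where $x_t$ is the coordinate of $v_t$. It is irreducible since $l(r)\neq0$, and we are done.

Otherwise $r$ is an eigenvector of the operator $G$ of the whole factorization. As $c$ has no eigenvalue in $K$, we get $-\alpha=1$. So $r$ gives a linear relation among the three roots, and also among the three coroots. The three reflections thus fix a common subspace of codimension two, and act as orthogonal reflections of the plane $U/\langle r\rangle$. They lie in a dihedral group. Index its reflections by a cyclic group. The two Hurwitz operators act on the consecutive differences of the three indices by matrices generating $\SL_2(\ZZ)$, so we can make two adjacent factors equal. Lemma~\ref{free} now gives a lively triple with transcendental trace, whose form $Q$ cannot be reducible.

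\smallskip
\emph{This triple makes every window containing it self-dual.} Put it at the front of the window, and use Lemma~\ref{link} to link each later atom to the block before it. We show by induction that each initial block is self-dual, and is equivalent to one ending in a lively triple with irreducible form, in which a generic plane is a generic plane of the whole block. Given this, the forms $b,l$ of the next atom $t$ are nonzero on a generic plane $\Pi$. By the first paragraph they are proportional on $\Pi$, hence on the whole block. The new triple on $\Pi+\langle v_t\rangle$ is lively with irreducible form, and a generic plane in it is generic in the enlarged block. This completes the induction, and contradicts Lemma~\ref{witness}.
\end{proof}

By Lemma~\ref{link} and Proposition~\ref{fertile}, \emph{any window containing such a triple is equivalent to a broad generic frame.} Call these windows \emph{good}.

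\subsection{Step 3: escaping from subfields}

\begin{proposition}\label{step3}
One has $\gamma=1$.
\end{proposition}

\begin{proof}
Suppose $\gamma<1$. Consider any triple in any broad generic frame, over $C$, equivalent to a good window. Its polynomial $F$ is generic, so its Cartan matrix is generic among those with the given diagonal.

\smallskip
\emph{Orders.} The coefficients $(u_0,u_1,u_{-1})$ in \eqref{conic} are algebraically independent and broad, so they have $\delta\geq3\gamma$. Let $H=\langle\mu/\bar\mu\rangle$. Adding $H$ to the base does not change this, as there are only $q^{o(1)}$ subgroups. For $z$ in $H$, the value $u'(z)$ lies in the set $S$ of traces for the last two labels. So Lemma~\ref{sumproduct} applies. It gives $\theta$, which depends only on $\gamma$ and is nontrivial on $K$. It also gives a subgroup $H_0\leq H$ with $\delta(H_0)=\gamma$ on which $\theta z=z^{\pm1}$. Hence $\theta(\mu/\bar\mu)=\zeta\cdot(\mu/\bar\mu)^{\pm1}$, where $\zeta$ has order $q^{o(1)}$. By symmetry this holds for every pair in every such frame.

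From now on we take all bases to be $\theta$-stable. We will show that every good window is $(\theta,\epsilon)$-invariant for some $\epsilon$. This contradicts Lemma~\ref{witness}, applied once for each sign.

\smallskip
\emph{Pairs.} Twist the first pair freely by $z$ in $H_0$, and write $u'(z)=y+D'/y$. The previous paragraph applies to the second pair of the new frame. It gives $\theta y=\kappa'y$ or $\theta y=\kappa'D'/y$, with $\delta(\kappa')=0$ over the base. So $z$ is still transcendental over $\kappa'$. Now $\theta u'(z)$ is a rational function of $z$, while $y$ is not, because $u_0\neq0$. Thus $\theta u'(z)$ must involve $y$ and $D'/y$ with the same coefficient. This gives
\[
\theta u'(z)=\kappa'u'(z),\qquad \kappa'^2=\theta D'/D'.
\]
Comparing coefficients of $z$ shows that the original frame has $\theta u'=\kappa'u'$ and $\theta(u_1u_{-1})=\kappa'^2u_1u_{-1}$. By symmetry, $\theta u=\kappa u$ with $\kappa^2=\theta D/D$.

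\smallskip
\emph{Triples.} Replace the frame of the triple by an equivalent broad one, generic over a base containing $F$ and $\theta F$. Then $u$ is transcendental over the roots of $P$ and their images. Comparing zeros in \eqref{residues} gives an equality of multisets
\[
\{\theta(\xi+D/\xi)\}=\{\kappa(\xi+D/\xi)\},
\]
where $\xi$ runs over the roots of $P$. So each root $\lambda$ of $F$ has $\theta\lambda=\kappa\xi$ or $\theta\lambda=\kappa D/\xi$, where $\xi$ again runs over the roots of $F$. Over $C$, the only relation among these roots is that their product is constant. Hence the same alternative holds for all three.

Let $\tau$ be the corresponding map $\xi\mapsto\kappa\xi$ or $\xi\mapsto\kappa D/\xi$. Then $\theta$ and $\tau$ agree on the set of roots of $F$, and on the set of roots of $f$. Comparing products gives $\theta\alpha_3=\tau\alpha_3$. As $F$ is generic, it determines $\tau$. So we may repeat the argument with each of the three atoms placed last. It shows that the image of the frame under $\theta$ and its transform by $\tau$ have the same $\alpha_i$, the same products $a_{ij}a_{ji}$, and the same trace. The trace is
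\[
\sum_i\alpha_i+\sum_{i<j}a_{ij}a_{ji}+a_{12}a_{23}a_{31},
\]
so all cyclic products agree. Thus each triple is $(\theta,\epsilon)$-invariant for some sign $\epsilon$.

\smallskip
\emph{Signs.} For $i<j<m$ put $r_{ij}=-a_{ij}/a_{ji}$ and $\omega_{ijm}=\alpha_jr_{ij}r_{jm}/r_{im}$. The transform by $\kappa\lambda^\epsilon$ raises $\omega_{ijm}$ to the power $\epsilon$. So $\theta\omega_{ijm}=\omega_{ijm}^\epsilon$, where $\epsilon$ is the sign of that triple. In any block of size four,
\[
\omega_{123}\,\omega_{134}\,\omega_{124}^{-1}\,\omega_{234}^{-1}=1.
\]
If its four signs were not equal, applying $\theta$ would split this relation in two. Then either some single $\omega$, or some $\omega_{123}\,\omega_{ij4}^{\pm1}$, would have square $1$.

Each $\omega$ is transcendental, so only the second case needs comment. Act on the first three atoms by the centralizer of their block, with eigenvalues $z=(z_1,z_2,z_3)$. This preserves genericity and fixes $\omega_{123}$. It turns $\omega_{ij4}$ into a constant multiple of
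\[
\frac{L_i(z)\,L'_j(z^{-1})}{L_j(z)\,L'_i(z^{-1})}.
\]
Here $L_i,L_j$ are independent linear forms, as are $L_i',L_j'$. All their coefficients are nonzero, since all the vectors involved are cyclic. So the quotient is not constant, and the second case is impossible too.

Thus all triples in the window have the same sign, and hence the same $\tau$. All its off-diagonal entries are nonzero, so its triples determine its Cartan matrix. The window is therefore $(\theta,\epsilon)$-invariant.
\end{proof}

\subsection{Step 4: factorizations of any length}

Let $\OO$ and $\OO'$ be two classes. Both have $\gamma=1$. Choose good windows in them with the same set of labels, of size $L$, and move these to the front. Make them broad and generic, with labels in the same order. If $\ell$ is standard we may take $L=\ell$. Both windows then come from frames of $G(c,\ell)$, and Proposition~\ref{unique} gives $\OO=\OO'$.

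Suppose $\ell$ is nonstandard, so that $L\geq2n$. For any $w$ in $\GL_n(K)$, the operator $G(w,L)$ has $\rho\geq3$. Given labels whose determinants have product $\det w$, choose a frame of it at random, one atom at a time starting from the last. By the Lang--Weil estimate, with Loeb probability one it is generic and all its pairs are active. By Proposition~\ref{unique}, one class of factorizations of $w$ therefore has probability greater than $\frac12$. Call its members \emph{large}. This is an internal property, and both of our windows are large.

Let $y$ be a large factorization of $w$. Let $s,t$ be reflections with the same label, and let $y'$ be a large factorization of $s^{-1}wt$ with the labels of $y$. Then
\begin{equation}\label{slide}
(y,t)\ \text{ is equivalent to }\ (s,y').
\end{equation}
To see this, take $y$ and $y'$ generic with all pairs active. They are spanning, so $t$ and $s$ are linked to them, and both sides are fertile frames of $G(wt,L+1)$. Now apply Propositions~\ref{fertile} and \ref{unique}.

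By \L o\'s's theorem, \eqref{slide} holds for almost all $q$ and all choices of the data, so it may be iterated. Order the remaining labels in the same way in $\OO$ and $\OO'$, and fix a reflection $s_j$ for each of them. Sliding the window to the right shows that each class contains a factorization $(s_{L+1},\ldots,s_\ell,y)$ with $y$ large. The two choices of $y$ factor the same element, so they are equivalent. Hence $\OO=\OO'$, which completes the proof of Theorem~\ref{main}.\qed

\section{Final remarks and questions}\label{sec:remarks}

The exceptional double cover of $\SL_2(\F_4)\cong\mathfrak A_5$ carries the lifting invariant studied by Serre \cite{Serre}, and this invariant obstructs the conjecture.

\begin{proposition}\label{counterexample}
Let $\omega$ generate $\F_4^\times$, and let $c$ be a Singer cycle in $\GL_2(\F_4)$ with determinant $\omega$. Its reflection factorizations with multiset of determinants $\{\omega,\omega,\omega^2\}$ form more than one Hurwitz orbit.
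\end{proposition}

\begin{proof}
One has $\GL_2(\F_4)\cong\mathfrak A_5\times\F_4^\times$. The reflections with a given determinant other than $1$ project bijectively onto the twenty $3$-cycles, and $c$ projects to a $5$-cycle. Lift each $3$-cycle to its unique preimage of order three in $\SL_2(\F_5)$. The product of the lifts is a Hurwitz invariant, with two possible values. By Frobenius's character formula, for a fixed ordering of the determinants these values occur
\[
\frac{20^3}{120}\left(1-\frac1{16}\pm\Big(\frac14-\frac1{16}\Big)\right)=75\text{ and }50
\]
times.
\end{proof}

Our argument uses $n\geq3$ in an essential way. For $n=2$ every triple has the eigenvalue $1$, so its characteristic polynomial is never generic.

\begin{question}
Is $\GL_2(\F_4)$ the only group for which the conjecture of Lewis, Reiner and Stanton fails?
\end{question}

The number $q_0(n)$ comes from a compactness argument, and we have no explicit bound for it.

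\begin{question}
Can $q_0(n)$ be taken independent of $n$?
\end{question}

\appendix
\section{Proof of Proposition~\ref{weil}}\label{app}

We keep the notation of Section~\ref{sec:three}. The method is that of \cite{BGS}, with extra characters added to control the coordinate $\phi_3$ in $T$.

\begin{proof}[Proof of Proposition~\ref{weil}]
For $i=1,2$, fix a coset $Z_i$ of $\langle x\rangle$ in $T_{f_i}$. For $\phi$ in $T$, let $Z_i(\phi)$ be the set of frames with $f=f_i$, $\phi_3=\phi$ and $A\in Z_i$. It lies in one equivalence class. We must connect all these sets.

Call $y$ in $\Fq^\times$ \emph{full} if $y^2/D'$ generates a subgroup containing the squares. By inclusion-exclusion over the primes dividing $q-1$, the indicator of this condition is a combination of characters $\nu(y)$ whose coefficients have absolute sum $q^{o(1)}$. Its mean is $q^{-o(1)}$.

Consider the curve
\[
\mathcal C=\{(a_1,a_2,y):u'_{f_1}(a_1)=u'_{f_2}(a_2)=\upsilon(y)\}.
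\]
At a point of $\mathcal C$ put $A_i=x-a_i$ and $f'=(x-y)(x-D'/y)$. We ignore the $O(1)$ points where something is undefined or $f'$ is not admissible. Call an $\Fq$-point \emph{useful} if $A_i\in Z_i$, $y$ is full, and $f'(a_1)f'(a_2)$ is a square. At such a point $A_2/A_1$ is a square in $T_{f'}\cong\Fq^\times$, and so is a power of $x$. Hence moves of the second pair carry a frame in $Z_1(\phi)$ to one in $Z_2(\phi A_2/A_1)$, for every $\phi$.

It therefore suffices to prove two things: there are at least $q^{0.8-o(1)}$ useful points, and for each nontrivial character $\chi$ of $T$ the sum of $\chi(A_1/A_2)$ over them is at most $q^{1/2+o(1)}$ in absolute value. For then the quotients of the various $A_2/A_1$ generate $T$, and all $Z_1(\phi)$ and $Z_2(\phi)$ lie in one class.

For odd $q$ let $\eta$ be the quadratic character. By \eqref{jacobi}, $\eta(f'(a_i))=\eta(f_i(a_i)P(a_i))$. As a function of $A_i$, this is a Dirichlet character modulo $f_iP$, trivial on constants. Expanding all the conditions in characters leaves sums
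\begin{equation}\label{sum}
\sum_{\mathcal C(\Fq)}\psi_1(A_1)\,\psi_2(A_2)\,\nu(y),
\end{equation}
with coefficients of absolute sum $q^{o(1)}$. Here $\psi_i$ is a Dirichlet character modulo the squarefree polynomial $f_iP$, trivial on constants. It is the product of a character of $T_{f_i}$, the character $\chi^{\pm1}$, and the $e$th power of the quadratic character above. One has $e\in\{0,1\}$, and $e=0$ for even $q$.

Each $\psi_i$ corresponds to a tame cyclic cover of the $a_i$-line, ramified exactly at the roots of its conductor. The curve $\mathcal C$ is geometrically irreducible, since its three double covers have disjoint branch values, and its genus is bounded. By Weil's theorem \cite[Sommes trig., \S3]{Deligne}, it has $q+O(\sqrt q)$ points, and \eqref{sum} is $O(\sqrt q)$ unless the summand is geometrically trivial. The term in which all characters are trivial has coefficient at least $q^{-0.2-o(1)}$. So it remains to show that no other summand is geometrically trivial.

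Suppose $\chi\neq1$ or $e=1$. Then the component of $\psi_1$ modulo $F$ is nontrivial. This is clear for $e=0$, and for $e=1$ it is nontrivial on constants because $F$ has odd degree. So $\psi_1$ is ramified at a root $\lambda$ of $F$. By \eqref{uprime}, $u'_{f_i}(\lambda)=\upsilon(\lambda)$ for both $i$. Let $\lambda^*\neq\lambda$ be the other point with $u'_{f_2}(\lambda^*)=\upsilon(\lambda)$. It is not a root of $f_2$. Nor is it a root of $P$, since that would give $\upsilon(\lambda^*)=\upsilon(\lambda)$ and so $\lambda\lambda^*=D'$. At the point $(\lambda,\lambda^*,\lambda)$ the projection of $\mathcal C$ to the $a_1$-line is unramified, as are $\psi_2$ and $\nu$. So the summand is ramified there.

Suppose instead that $\chi=1$ and $e=0$. The cyclic covers attached to $\psi_1,\psi_2,\nu$ are Galois over the $u'$-line, over $\overline\F_q$. Each is tame over $\infty$, and is otherwise branched only over the branch values of its double cover. The affine line has no nontrivial unramified cover tame at $\infty$, so these three covers are linearly disjoint. Hence the summand is geometrically trivial only if $\psi_1$, $\psi_2$ and $\nu$ are all trivial.
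\end{proof}

\end{document}
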